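\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uD}{\underline\Delta}

\title{Sharp hydrodynamics for the symmetric exclusion process\\ with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric simple exclusion process on $\Z$ in which the rightmost particle is removed, and the leftmost hole is filled, at rate $j\vep$. De Masi, Ferrari and Presutti proved that it has a hydrodynamic limit. We show that the limit is the global classical solution of the free boundary problem they conjectured. Seen from the median, the error is of order $\sqrt\vep$ uniformly in time, and the invariant measure concentrates on the linear profile. We also prove that the microscopic boundaries converge, and we find their exact uniform rate. On a bounded time interval the largest outward and inward deviations are $(1+1/\pi)/\sqrt2$ and $\sqrt{2/\pi}$ times $\sqrt{\vep/j}\,\log(1/\vep)$. The constants are obtained for all time intervals of polynomial length.
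\end{abstract}

\section{Introduction}

Suppose that a diffusing substance is fed in at one end of a transition region and withdrawn at the other, at a prescribed rate $j>0$. The two ends $\gamma^-_t<\gamma^+_t$ must then move, and one is led to the free boundary problem
\begin{equation}\label{fbp}
\begin{gathered}
\partial_t\rho=\tfrac12\partial_r^2\rho\quad\text{for }\gamma^-_t<r<\gamma^+_t,\\
\rho(\gamma^-_t,t)=1,\qquad \rho(\gamma^+_t,t)=0,\qquad \partial_r\rho(\gamma^\pm_t,t)=-2j .
\end{gathered}
\end{equation}

De Masi, Ferrari and Presutti \cite{DFP} introduced a lattice gas for this problem. Its configurations are the $\eta\in\{0,1\}^\Z$ with a rightmost particle $R(\eta)$ and a leftmost hole $L(\eta)$. The contents of each pair of neighbouring sites are exchanged at rate $\frac12$. The particle at $R$ dies at rate $j\vep$, and a particle is born at $L$ at rate $j\vep$. The \emph{median} $m(\eta)\in\Z+\frac12$ is the point with as many particles on its right as holes on its left. We write $\tilde\eta$ for the translate of $\eta$ with median $\frac12$. The median performs a symmetric random walk with rate $j\vep$ in each direction, and $(\tilde\eta_t)$ is an irreducible Markov chain with an invariant probability $\mu_\vep$ \cite[Sections 2 and 3]{DFP}.

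Let $\mathcal R$ be the set of measurable $\rho:\R\to[0,1]$ that equal $1$ near $-\infty$ and $0$ near $+\infty$. We choose the origin so that $\int_0^\infty\rho=\int_{-\infty}^0(1-\rho)$. Put
\[
d_\vep(\eta,\rho)=\sup_{r\le r'}\Big|\vep\sum_{\vep y\in[r,r']}\eta(y)-\int_r^{r'}\rho\,\Big| .
\]
The main theorem of \cite{DFP} concerns $\rho_0\in\mathcal R$ that are continuous between their boundaries. It says that if $d_\vep(\eta_0,\rho_0)\to0$, then for each fixed $t$ there is $\rho_t$ such that $d_\vep(\eta_{\vep^{-2}t},\rho_t)\to0$ in probability. The limit is characterized by barriers. It was left open whether $\rho_t$ solves \eqref{fbp}, and whether $\mu_\vep$ concentrates on the stationary solution
\[
\rho^{\rm st}(r)=\min\{1,(\tfrac12-2jr)_+\}.
\]
That paper also gives no rate of convergence, and no convergence of $R$ and $L$. We settle these four points.

A \emph{classical solution} of \eqref{fbp} consists of bounded curves $\gamma^\pm\in C^1(0,\infty)$ and a function $\rho_t(r)=\rho(r,t)\in[0,1]$, equal to $1$ left of $\gamma_t^-$ and to $0$ right of $\gamma_t^+$. We require that $\rho$ and $\partial_r\rho$ be continuous up to the curves for $t>0$, and that $\rho_t-\rho_0\to0$ in $L^1$ as $t\to0$.

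\begin{theorem}\label{T1}
For every $\rho_0\in\mathcal R$, problem \eqref{fbp} has a unique classical solution, defined for all $t>0$. The curves $\gamma^\pm$ are $C^\infty$ and $\rho$ is $C^\infty$ up to them, with all derivatives bounded on $\{t\ge a\}$ for each $a>0$. As $t\to\infty$, $\rho_t$ converges uniformly and exponentially fast to $\rho^{\rm st}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\rho_t$ be this solution. There is $C=C(\rho_0,j)$ such that, for all small $\vep$, all initial configurations $\eta_0$, all $t\ge0$ and all $0\le z\le\vep^{-1/4}$,
\begin{gather*}
P\Big(\sup_{t\le t'\le t+1}d_\vep(\tilde\eta_{\vep^{-2}t'},\rho_{t'})>C\,d_\vep(\eta_0,\rho_0)+z\sqrt\vep\Big)\le Ce^{-z^2/C},\\
\mu_\vep\big(d_\vep(\cdot,\rho^{\rm st})>z\sqrt\vep\big)\le Ce^{-z^2/C}.
\end{gather*}
\end{theorem}

In particular $\rho_t$ is the limit found in \cite{DFP}. The error in the fixed frame is at least $\vep|m(\eta_{\vep^{-2}t})|-\vep$. Hence, if $d_\vep(\eta_0,\rho_0)=O(\sqrt\vep)$ and $t\ge1$, that error has exact order $\sqrt{\vep t}$. The theorem of \cite{DFP} therefore holds at times $t=t(\vep)$ if and only if $\vep t\to0$. Seen from the median, it holds at all times.

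The distance $d_\vep$ does not see individual particles, so the boundaries need a separate result. This is our main one.

\begin{theorem}\label{T3}
Let $\rho_0\in\mathcal R$ and suppose that $d_\vep:=d_\vep(\eta_0,\rho_0)\to0$. Fix $0<a<b$ and $\alpha\ge0$, and put $\sigma_\vep=\sqrt{\vep/j}\,\log(1/\vep)$. There is $C$ such that for every $\delta>0$, with probability tending to one,
\begin{align*}
\Big|\sup_{a\le t\le b\vep^{-\alpha}}\big(\vep R(\tilde\eta_{\vep^{-2}t})-\gamma_t^+\big)-\frac{1+\alpha+1/\pi}{\sqrt2}\,\sigma_\vep\Big|&\le Cd_\vep+\delta\sigma_\vep,\\
\Big|\inf_{a\le t\le b\vep^{-\alpha}}\big(\vep R(\tilde\eta_{\vep^{-2}t})-\gamma_t^+\big)+\sqrt{\frac{2(1+\alpha)}\pi}\,\sigma_\vep\Big|&\le Cd_\vep+\delta\sigma_\vep .
\end{align*}
The same holds for $\gamma^-_t-\vep L(\tilde\eta_{\vep^{-2}t})$. If $\alpha=0$, one may replace $\tilde\eta$ by $\eta$.
\end{theorem}

Thus the boundaries converge under the hypothesis of \cite{DFP} alone. The two constants give the exact asymptotics as soon as $d_\vep=o(\sigma_\vep)$. By conditioning and Theorem \ref{T2}, this covers the stationary process.

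The two constants differ because two mechanisms are at work. In units of $\sqrt{\vep/j}$, the front of the cloud of particles is displaced by a logarithmically correlated martingale of variance $\pi^{-1}\log(1/\vep)$. This determines the infimum. In addition, during a pause of the death clock a single particle can run a distance $x$ ahead, with probability about $e^{-\sqrt2x}$. The supremum is attained by combining the two effects, and it is strictly larger than the Gaussian prediction.

Most related work concerns particles that move independently. The monograph \cite{CDGP} constructs relaxed solutions of a one-sided version of \eqref{fbp}. These are shown to be classical for short times from smooth data, and for all times under a sign condition. Atar \cite{A} characterizes hydrodynamic limits of Brownian systems with selection by a weak formulation, and notes that \cite{DFP} left the link with a free boundary problem open. For the Brownian bees model, Berestycki, Brunet, Nolen and Penington solve the free boundary problem through an obstacle problem \cite{BBNP1}, and prove convergence of the density, the radius and the invariant measure \cite{BBNP2}. For that model, both of our mechanisms were predicted by physical arguments: the logarithmic variance in \cite{SSM}, and the runaway particle in \cite{SVS}. We know of no earlier determination of the extreme deviations of a microscopic free boundary.

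Several of our tools are borrowed. Subtracting the stochastic convolution in order to apply a maximum principle is the device of Nualart and Pardoux \cite{NP}. The regularity arguments adapt ideas of Caffarelli \cite{C} and the bootstrap of Schaeffer \cite{S}; see \cite{CPS} for the general parabolic theory. The second moment computation follows Kistler's multiscale scheme \cite{K}.

Section \ref{s2} sets up the martingales. Theorem \ref{T1} is proved in Section \ref{s3} and Theorem \ref{T2} in Section \ref{s4}. In Section \ref{s5} we follow the process through all scales near the boundary and approximate the boundary by a martingale. Section \ref{s6} proves Theorem \ref{T3}, and Section \ref{s7} lists what remains open.

\section{The particle process and its martingales}\label{s2}

Replacing $\vep$ by $j\vep$ only rescales space and time, so we take $j=1$. Put $N=1/\vep$ and $\la=\log N$, with $N$ large. Constants $c,C>0$ do not depend on $N$. The abbreviation ``whp'' means with probability tending to one.

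We mostly use \emph{edge units}, in which the macroscopic point $(r,t)$ becomes $(x,s)=(\sqrt N r,Nt)$. The lattice is then $N^{-1/2}\Z$, each bond rings at rate $N/2$, and births and deaths occur at rate $1$. We use the stirring construction: when a bond rings, the contents of its two sites are swapped. Each stirring path is a simple random walk with variance $1$ per unit time, independent of the birth and death clocks.

In these units write $\eta_s,R_s,L_s,m_s$, and let $\cF_s$ be the filtration. Put
\[
\eta_s(f)=\sum_y\eta_s(y)f(y),\qquad w(x,s)=\sum_{y>x}\eta_s(y).
\]
Then $w(x,s)>0$ exactly when $x<R_s$. By the definition of the median,
\begin{equation}\label{holes}
\big|w(x,s)-\sqrt N(m_s-x)-\#\{\text{holes in }(-\infty,x]\}\big|\le1 .
\end{equation}

Let $y^+=y+N^{-1/2}$ and $\nabla_Nf(y)=\sqrt N(f(y^+)-f(y))$, and let $\Delta_N$ be the corresponding Laplacian. For smooth bounded $f_s$ with Gaussian decay at $-\infty$, Dynkin's formula gives a martingale $M$ such that
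\begin{align}
d\eta_s(f_s)&=\big[\eta_s(\partial_sf_s+\tfrac12\Delta_Nf_s)-f_s(R_s)+f_s(L_s)\big]ds+dM_s,\label{dynkin}\\
\frac{d\langle M\rangle_s}{ds}&=\frac12\sum_y(\eta_s(y)-\eta_s(y^+))^2(\nabla_Nf_s(y))^2+f_s(R_s)^2+f_s(L_s)^2.\label{bracket}
\end{align}

Let $G_\tau$ denote the centred Gaussian density of variance $\tau$, and also convolution with it. Let $\Phi_\tau$ be its distribution function. For translates of $G_\tau$ or $\Phi_\tau$ with $\tau\ge1$, replacing $\Delta_N$ by $\partial_x^2$ in \eqref{dynkin} changes the drift by $O(N^{-1/2}\tau^{-3/2})$.

Given a starting time $s_0$, define
\begin{equation}\label{Y}
Y(\cdot,s)=G_{s-s_0}w(\cdot,s_0)-\int_{s_0}^sG_{s-s'}\big(\one_{\{\cdot<R_{s'}\}}-\one_{\{\cdot<L_{s'}\}}\big)\,ds'.
\end{equation}
For integers $x,n$, let $M^{x,n}$ be the martingale associated with $f_s(y)=\Phi_{n+1-s}(y-x)$, stopped at time $n$. Its jumps are at most $1$. Since $\eta_s(f_s)=G_{n+1-s}w(x,s)$, formula \eqref{dynkin} gives
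\begin{equation}\label{duh}
G_{n+1-s}(w-Y)(x,s)=M^{x,n}_s-M^{x,n}_{s_0}+O(1),\qquad s_0\le s\le n .
\end{equation}

We use two known inequalities.

\emph{Bernstein's inequality} \cite{vdG}. A martingale with $M_0=0$ and jumps at most $1$ satisfies
\[
P(|M_s|\ge z\text{ and }\langle M\rangle_s\le V\text{ for some }s)\le2e^{-z^2/(2V+2z)}.
\]

\emph{Liggett's inequality} \cite[Chapter VIII, Section 1]{L}. For pure stirring from a deterministic configuration, with occupation probabilities $p(y)$ at some time, a finite set $A$ is fully occupied at that time with probability at most $\prod_{y\in A}p(y)$. Consequently, for a family of disjoint finite sets $A$,
\begin{equation}\label{lig}
P(\text{at least $k$ of them are fully occupied})\le\frac1{k!}\Big(\sum_A\prod_{y\in A}p(y)\Big)^k .
\end{equation}

\section{The macroscopic evolution}\label{s3}

Write $\cH=\partial_t-\frac12\partial_r^2$. A function is caloric if $\cH v=0$ and subcaloric if $\cH v\le0$. We use the linear theory of \cite{Li} freely. In particular, if $v$ is continuous, locally in $W^{2,1}_p$, and $\cH v\le0$ a.e.\ on $\{v>0\}$, then $v_+$ is subcaloric.

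\subsection{An obstacle problem}

Let $\psi(r)=r_-=\max(-r,0)$ and $u_0(r)=\int_r^\infty\rho_0$. Then $u_0\ge\psi$, with equality for large $|r|$. We seek a continuous $u$, locally in $W^{2,1}_p$ for $t>0$ and all $p<\infty$, with $u-\psi$ bounded on bounded time intervals, such that
\begin{equation}\label{obs}
u\ge\psi,\qquad \cH u=-\one_{\{u>\psi\}},\qquad u(\cdot,0)=u_0 .
\end{equation}
If $u$ is a solution, $v\ge\psi$ and $\cH v\ge-1$, then $(u-v)_+$ is subcaloric. This gives comparison and uniqueness. It also shows that $|u-v|$ is subcaloric when $u$ and $v$ are both solutions.

For existence, solve $\cH u=-1+\beta(u)+\beta(u+r)$, where $\beta$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[\delta,\infty)$. The functions $0$ and $-r$ are subsolutions. For $h>0$, $u(r+h,t)$ is a subsolution and $u(r+h,t)+h$ is a supersolution. Hence $u\ge\psi$ and $-1\le\partial_ru\le0$. Since $|\cH u|\le1$, a subsequence converges as $\delta\to0$ in $C_{\rm loc}$ and weakly in $W^{2,1}_{p,\rm loc}$. The limit satisfies $\cH u=-1$ on $\{u>\psi\}$, and $\cH u=0$ a.e.\ on $\{u=\psi\}$.

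For $j'\le1$ the stationary profile with current $j'$ gives a supersolution. It equals $j'(\frac1{4j'}-r)^2$ for $|r|\le\frac1{4j'}$ and $\psi$ elsewhere, and it lies above $u_0$ if $j'$ is small. So there is $K$ such that
\begin{equation}\label{K}
u(r,t)=\psi(r)\qquad\text{for }|r|\ge K,\ t\ge0 .
\end{equation}

Put $\rho=-\partial_ru\in[0,1]$. It is continuous for $t>0$, while $\psi$ has a corner, so $u(0,t)>0$. Since $u$ is nonincreasing and $u+r$ is nondecreasing,
\[
\Omega:=\{u>\psi,\ t>0\}=\{\gamma_t^-<r<\gamma_t^+\},\qquad\text{with }\gamma^-_t<0<\gamma^+_t .
\]
In $\Omega$ the function $\rho$ is caloric, and $0<\rho<1$ there by the strong maximum principle. Also $\rho_t=G_t\rho_0+O(\sqrt t)$, so $\rho_t-\rho_0\to0$ in $L^1$.

\subsection{Regularity of the boundaries}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $a>0$. All bounds below are uniform for $t\ge a$. By symmetry we treat only $\gamma^+$.

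\emph{Step 1: bounds on derivatives.} The functions $|u(r,t+h)-u(r,t)|/h$ are subcaloric and locally bounded in $L^p$. Thus $|\partial_tu|$ is subcaloric and bounded. By \eqref{K} it decays exponentially as $t\to\infty$. By \eqref{obs}, $\rho$ is uniformly Lipschitz in $r$. Since $u(0,t)=\int_0^\infty\rho_t=\int_{-\infty}^0(1-\rho_t)$, it follows that
\begin{equation}\label{pos}
\gamma^+_t\ge u(0,t)\ge c .
\end{equation}
For $t'>t$ we have $u\le C(t'-t)$ on $[\gamma_t^+,\infty)\times[t,t']$. Comparing there with the supersolution $(\gamma_t^++\sqrt{C(t'-t)}-r)_+^2$ gives
\begin{equation}\label{out}
\gamma^+_{t'}\le\gamma^+_t+C\sqrt{t'-t}.
\end{equation}

\emph{Step 2: for each $t_0>0$ there are $t_i\uparrow t_0$ with $\gamma^+_{t_i}\le\gamma^+_{t_0}+\sqrt{t_0-t_i}$.} Suppose not, and put $x=\gamma^+_{t_0}-r$ and $\tau=t_0-t$. For small $x_1,\tau_1>0$ the set $\{-\frac12\sqrt\tau\le x\le x_1,\ 0\le\tau\le\tau_1\}$ lies in $\Omega$, apart from the point $(0,0)$. On it, let
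\[
g=(x+\tfrac12\sqrt\tau)(x^2+\tau)^{-\zeta}.
\]
Then $-\cH g\ge(\frac14-C\zeta)(x^2+\tau)^{-\zeta-1/2}\ge0$ for small $\zeta>0$. The function $g$ vanishes on the curved side, and $\rho\ge c$ on the rest of the parabolic boundary. Hence $\rho\ge cg$. At $\tau=0$ this reads $\rho\ge cx^{1-2\zeta}$, which contradicts the Lipschitz bound.

\emph{Step 3: $\partial_tu$ is continuous.} Let $r_0\ge\gamma_{t_0}^+$ and $\ell=\sqrt{t_0-t_i}$. By Step 2 and \eqref{out}, $|\partial_tu|$ vanishes where $r\ge r_0+C\ell$ and $|t-t_0|\le\ell^2$. It is subcaloric. So its supremum over $\{|r-r_0|\le\ell,\ |t-t_0|\le\ell^2/2\}$ is at most $1-c$ times its supremum over $\{|r-r_0|\le C\ell,\ |t-t_0|\le\ell^2\}$. Letting $i\to\infty$, we see that $\partial_tu\to0$ at $(r_0,t_0)$.

Thus $\partial_tu$ is continuous and vanishes off $\Omega$. It is uniformly continuous, because it decays at large times. In $\Omega$ we have $\partial_r\rho=-2-2\partial_tu$, which gives the Neumann condition in \eqref{fbp}.

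\emph{Step 4: $\gamma^+$ is Lipschitz.} Choose $\ell_1<\inf_t\gamma_t^+$ such that $|\partial_tu|\le\frac12$ for $r\ge\gamma_t^+-\ell_1$. Then $\partial_r^2u\ge1$ on $(\gamma_t^+-\ell_1,\gamma^+_t)$. Hence $u\le\rho^2/2\le\rho$ there, and $u(\gamma^+_t-\ell_1,t)\ge\ell_1^2/2$.

Since $u$ is Lipschitz, there is $\ell>0$ with the following property. If $0<\gamma^+_{t_0}-r_0<\ell$, the cylinder $Q=[r_0-\ell,r_0+\ell]\times[t_0-\ell^2,t_0]$ lies in $\{r>\gamma_t^+-\ell_1\}$. The functions
\[
\rho-u\pm\ell^2\partial_tu+\tfrac12\big((r-r_0)^2+t_0-t\big)
\]
are caloric in $Q\cap\Omega$ and nonnegative on its parabolic boundary. So $\ell^2|\partial_tu|\le\rho$ at $(r_0,t_0)$. The level curves $\{u=\delta\}$ are therefore uniformly Lipschitz graphs for small $\delta$, and they converge to $\gamma^+$ as $\delta\to0$.

\emph{Step 5: smoothness.} In the variable $x=r-\gamma^+_t$, the function $v=\partial_tu$ solves
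\[
\partial_tv=\tfrac12\partial_x^2v+\dot\gamma^+_t\partial_xv,\qquad v(0,t)=0 .
\]
By the boundary $L^p$ estimates, $\partial_xv$ is H\"older continuous up to $x=0$. Differentiating $\rho(\gamma_t^+,t)=0$ gives $\dot\gamma^+_t=-\frac12\partial_xv(0,t)$. If $\dot\gamma^+\in C^\zeta$, Schauder estimates give $\partial_xv(0,\cdot)\in C^{\zeta+1/2}$ (for $2\zeta\notin\Z$). Iterating proves smoothness, with uniform bounds.

\emph{Step 6: uniqueness and long times.} Given a classical solution, put $u=\int_r^\infty\rho$ and $\hat u=\int_{-\infty}^r(1-\rho)$. Both are positive and satisfy $\cH u=\cH\hat u=-1$ between the curves. So $u+r-\hat u$ is constant in $r$ and $t$, and the constant is zero by our choice of origin. Thus $u$ solves \eqref{obs}, which proves uniqueness.

Finally, $|u-\int_r^\infty\rho^{\rm st}|$ is subcaloric with bounded support, so it decays exponentially. Interpolation with the Lipschitz bound on $\rho$ gives the last assertion.
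\end{proof}

\section{Hydrodynamic limit}\label{s4}

We work in macroscopic units. Let $W(r,t)=\vep w(\sqrt Nr,Nt)$, and let $\tilde W$ be the same function for $\tilde\eta$. Put $D_t=\sup_r|\tilde W(r,t)-u(r,t)|$. Then
\[
D_t\le d_\vep(\tilde\eta_{\vep^{-2}t},\rho_t)\le2D_t,\qquad D_0\le Cd_\vep(\eta_0,\rho_0).
\]

With $K$ as in \eqref{K}, fix a smooth even function $\chi\ge0$ on $[-K-1,K+1]$ such that $\chi''=-2$ on $[-K,K]$ and $\chi(K+1)=\chi(K)+1$. Put $t_*=1+\max\chi$.

Start from a configuration with $\eta_0=\tilde\eta_0$. Let $U(r,t)=\vep Y(\sqrt Nr,Nt)$, with $s_0=0$ in \eqref{Y}. The size of the noise is
\[
\nu=2\vep+\sqrt\vep\sup_{s\le t_*N}|m_s-m_0|+\sup_{t\le t_*,\ |r|\le K+1}|W-U| .
\]

\begin{lemma}\label{Lnoise}
Uniformly in $\eta_0$, $Ee^{\theta\nu/\sqrt\vep}\le e^{C\theta^2}$ for $1\le\theta\le N^{1/3}$.
\end{lemma}

\begin{proof}
The median term is handled by Bernstein's inequality. For $s\le t_*N$, both $w$ and $Y$ vary by at most $C\sqrt N(1+|x-x'|)$ between $x$ and $x'$. Apply \eqref{duh} with $s\in[n-1,n]$. It shows that, on the relevant set, $|w-Y|\le C\sqrt N+M^*$, where
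\[
M^*=\max_{|x|\le C\sqrt N,\ n\le CN}\ \sup_s|M^{x,n}_s| .
\]
Each $M^{x,n}$ has bracket at most $CN$. Let $d=|x-x'|+|n-n'|^{1/2}$. By \eqref{bracket}, the bracket of $M^{x,n}-M^{x',n'}$ is at most
\[
C\sqrt N\,d+C\int_0^{CN}\min(1,d^2/\tau)\,d\tau\le C\sqrt N\,d .
\]
The first term comes from the exchanges and the usual $L^2(dy\,ds)$ estimate for a difference of heat kernels. The second comes from births and deaths.

Now chain along grids of parabolic mesh $2^{-i}\sqrt N$. There are at most $C\la$ levels, and $C8^i$ increments at level $i$. Bernstein's inequality gives, for $p\ge1$,
\[
\|M^*\|_{L^p}\le C\sum_{i\le C\la}\Big(\sqrt{(p+i)2^{-i}N}+p+i\Big)\le C(\sqrt{pN}+p\la^2).
\]
The lemma follows, since $\vep M^*/\sqrt\vep=M^*/\sqrt N$.
\end{proof}

\begin{lemma}\label{Lstep}
There are constants $c_1,C$, depending only on $K$, such that
\[
D_{t_*}\le D_0-c_1\min(D_0,1)+C\nu,\qquad \sup_{t\le t_*}D_t\le2D_0+C\nu .
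\]
\end{lemma}

\begin{proof}
We have $\cH U=k-1$, where $k=\one_{\{x\ge R_s\}}+\one_{\{x<L_s\}}\ge0$ at the point $(x,s)$ corresponding to $(r,t)$. By \eqref{holes}, $W\ge\psi-\nu$ everywhere, and $W\le\psi+\nu$ where $k>0$. Put
\[
\beta=4\nu+c_1\min(D_0,1),\qquad g(t)=D_0+2\nu+(C_1\nu-\beta)t,\qquad F_\pm=\pm(U-u)-\beta\chi-g .
\]
Take $c_1\le1/t_*$ and $C_1\ge4$, so that $g\ge2\nu$ on $[0,t_*]$. We claim that $F_\pm\le0$ on $[-K-1,K+1]\times(0,t_*]$. This holds near $t=0$.

Where $F_+>0$ we have $W>\psi+\nu$, so $k=0$ and
\[
\cH F_+=-\one_{\{u=\psi\}}+\beta(1+\tfrac12\chi'')-C_1\nu .
\]
This is nonpositive for $|r|\le K$, because $\chi''=-2$ there. For $|r|>K$ the indicator equals $1$, so it is nonpositive if $c_1$ is small and $C_1$ is large. Hence a positive maximum of $F_+$ would be attained at $|r|=K+1$. But $W$ is nonincreasing, and $W+r$ is nondecreasing up to an error $\vep$. Therefore
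\[
F_+(\pm(K+1),t)\le F_+(\pm K,t)+3\nu-\beta<F_+(\pm K,t),
\]
which excludes such a maximum.

Where $F_->0$ we have $u>\psi$. So $|r|<K$ and $\cH F_-=-k-C_1\nu\le0$. The claim follows.

For $|r|>K+1$, the same monotonicity gives $-\nu\le W-u\le\max_\pm(W-u)(\pm K,t)+\vep$. Recentring at the median costs at most $\nu$. Altogether,
\[
D_t\le D_0+C\nu+c_1\min(D_0,1)(t_*-1-t),\qquad t\le t_*,
\]
which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply both lemmas on each interval $[it_*,(i+1)t_*]$, using the Markov property. The constant $K$ does not change. Let $\xi_i=D_{it_*}/\sqrt\vep$. For $1\le\theta\le N^{0.3}$,
\[
E\big[e^{\theta\xi_{i+1}}\mid\cF_{it_*N}\big]\le e^{C\theta^2+\theta\xi_i-c_1\theta\min(\xi_i,\sqrt N)}\le\tfrac12e^{\theta\xi_i}+e^{C'\theta^2}.
\]
For the last step, distinguish whether or not $\xi_i$ exceeds a large multiple of $\theta$. Hence
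\[
Ee^{\theta\xi_i}\le2^{-i}e^{\theta\xi_0}+2e^{C'\theta^2}.
\]
Chebyshev's inequality with $\theta=z/C$, together with the second bound of Lemma \ref{Lstep}, proves the first assertion.

For the second, take $\rho_0=\rho^{\rm st}$ and let $i\to\infty$. The law of the chain converges to $\mu_\vep$. By Fatou's lemma the exponential moment under $\mu_\vep$ is at most $2e^{C'\theta^2}$, and Chebyshev's inequality applies again.
\end{proof}

\section{The process near the boundary}\label{s5}

We return to edge units and assume the hypotheses of Theorem \ref{T3}. Put
\begin{gather*}
\bar w(x,s)=Nu(x/\sqrt N,s/N),\qquad\bar\rho=-\partial_x\bar w,\qquad \bar R_s=\sqrt N\gamma^+_{s/N},\qquad \bar L_s=\sqrt N\gamma^-_{s/N},\\
\Delta_s=R_s-m_s-\bar R_s,\qquad \dd=\sqrt N\,d_\vep+\la^{0.6}=o(\sqrt N),\qquad S=bN^{1+\alpha}.
\end{gather*}
We must find the extrema of $\Delta_s$ on $[aN,S]$, up to an error $C\dd+\delta\la$. By Theorem \ref{T1} and \eqref{pos}, for $s\ge aN/8$,
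\begin{equation}\label{smooth}
\begin{gathered}
c\sqrt N\le\bar R_s\le C\sqrt N,\qquad|\dot{\bar R}_s|\le CN^{-1/2},\qquad\bar w(0,s)\ge cN,\qquad|\partial_x^2\bar w|\le C,\\
|\bar\rho(x,s)-2(\bar R_s-x)_+|\le CN^{-1/2}(\bar R_s-x)_+^2 .
\end{gathered}
\end{equation}

\subsection{A good event}

Let $\cG$ be the event that the following hold at all times up to $3S$.
\begin{itemize}
\item[(G1)] $\sup_x|w(m_s+x,s)-\bar w(x,s)|\le C\dd\sqrt N$, and $|m_s-m_{s'}|\le C\sqrt\la$ whenever $|s-s'|\le aN$.
\item[(G2)] For all integers $|x|\le N^{\alpha+2}$ and $s_0<n\le3S$, and all $s\in[s_0,n]$, the martingale $M=M^{x,n}$ satisfies
\[
|M_s-M_{s_0}|\le C\sqrt{\la(\langle M\rangle_s-\langle M\rangle_{s_0})}+C\la .
\]
\item[(G3)] On any time interval of length $\la^{0.7}$, every stirring path that visits $[-N^{\alpha+2},N^{\alpha+2}]$ has oscillation at most $\la^{0.9}$.
\end{itemize}
For large $C$ we have $P(\cG)\to1$, by union bounds over polynomially many events. For (G1) use Theorem \ref{T2} with $z=C\sqrt\la$, and Bernstein's inequality for the median. For (G2) use Bernstein's inequality with dyadic values of $V$. For (G3), a given path violates the bound with probability at most $e^{-c\la^{1.1}}$, and the contributions of distant starting points are summable.

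Let $\cN=\Z\cap[aN/2,2S]$. Whenever $n\in\cN$ is fixed we use the \emph{frame of $n$}: the particle system is translated so that $m_{n-aN/4}=0$. This does not change $\Delta_s$. On $\cG$, in this frame and for $|s-n|\le aN/4$,
\begin{equation}\label{frame}
|m_s|\le C\sqrt\la,\qquad\sup_x|w-\bar w|\le C\dd\sqrt N,\qquad L_s\le0 .
\end{equation}
The last bound follows from \eqref{holes} at $x=0$. Births thus occur far from the right boundary.

\subsection{Two local estimates}

Write $Q_\ell(x_0,n)=[x_0-\ell,x_0+\ell]\times[n-\ell^2,n]$ and $Q_\ell=Q_\ell(0,0)$. Put
\[
\kappa(\ell)=\log\big(2+\min(\ell,\sqrt N/\ell)\big).
\]

\begin{lemma}\label{Lloc}
Assume $\cG$. Let $n\in\cN$, $|x_0|\le C\sqrt N$, $\la^{0.6}\le\ell\le\sqrt{aN}/4$ and $s_0=\lfloor n-2\ell^2\rfloor$. Suppose that
\begin{equation}\label{mass}
w(x,s)\le C(\ell+|x-x_0|)^2\qquad\text{for all }x\in\R,\ s\in[s_0,n].
\end{equation}
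Then $|w-Y|\le C'\ell\sqrt{\la\kappa(\ell)}$ on $Q_\ell(x_0,n)$.
\end{lemma}

\begin{proof}
Let $|x-x_0|\le2\ell$ and $n'\le n$, and put $\tau=n'+1-s$. By \eqref{bracket}, the bracket of $M^{x,n'}$ grows on $[s_0,n']$ at rate at most
\[
2+C\eta_s\big(G_{2\tau}(\cdot-x)^2\big)\le2+C\min\big(\ell^2/\tau,\sqrt{N/\tau}\big).
\]
The first term in the minimum uses \eqref{mass}, and the second uses $\eta\le1$. The integral over $1\le\tau\le4\ell^2$ is at most $C\ell^2\kappa(\ell)$. So (G2) and \eqref{duh} give
\[
|G_\tau(w-Y)(x,s)|\le C\ell\sqrt{\la\kappa(\ell)}
\]
at grid points $x$, for $s\in[n'-1,n']$, where now $\tau\in[1,2]$.

It remains to remove the smoothing. For $s\in[n-\ell^2,n]$, \eqref{Y} and \eqref{mass} give $|\partial_xY|\le C\ell(1+|x-x_0|/\ell)^2$. Given $x$, choose grid points $x_-<x<x_+$ at distance about $C\sqrt\la$ from $x$. Since $\eta\le1$, Gaussian tails give
\[
G_\tau w(x_+,s)-1\le w(x,s)\le G_\tau w(x_-,s)+1 .
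\]
Finally $|G_\tau Y(x_\pm,s)-Y(x,s)|\le C\ell\sqrt\la$.
\end{proof}

The next lemma is deterministic. If two approximate solutions are close, then on a smaller scale they are much closer after a translation.

\begin{lemma}\label{Lflat}
There are absolute constants $q,\mu\in(0,\frac1{100})$ and $C$ with the following property. Let $v\ge0$ solve $\cH v=-\one_{\{v>0\}}$ on $[-2,2]\times[-1,0]$. Assume that $v>0$ for $x<-\mu$, that $v=0$ for $x\ge\mu$, and that $|\partial_xv+2x_-|\le\mu$. Let $w\ge0$, and let $Y$ be continuous with $\cH Y=-\one_{\{w>0\}}$ on $Q_1$. Suppose that
\[
|w-Y|\le\nu\quad\text{and}\quad|w-v|\le h\quad\text{on }Q_1,\qquad H:=h+\nu\le\mu^2 .
\]
Then there is $X$ with $|X|\le CH$ such that $|w(x,s)-v(x-X,s)|\le q^2h+C\nu$ on $Q_{2q}$.
\end{lemma}

\begin{proof}
Put $V=Y-v$, so that $|V|\le H$ and $\cH V=\one_{\{v>0\}}-\one_{\{w>0\}}$. If $V>\nu$ then $w>0$, and if $V<-\nu$ then $v>0$. Hence $(|V|-\nu)_+$ is subcaloric.

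Let $(x_1,s_1)\in Q_{3/4}$ with $x_1\ge3\mu$, and put $P=\frac12((x-x_1)^2+s_1-s)$, so that $\cH P=-1$. On $Q_{2\mu}(x_1,s_1)$ we have $Y\le H$. The function $(Y-\nu-P)_+$ is subcaloric there and vanishes on the parabolic boundary. Thus $Y(x_1,s_1)\le\nu$.

So $(|V|-\nu)_+$ vanishes on $Q_{3/4}\cap\{x\ge3\mu\}$. The boundary estimate for subcaloric functions gives $(|V|-\nu)_+\le CH(3\mu-x)_+$ on $Q_{1/2}$. In particular,
\begin{equation}\label{near}
|V|\le\nu+C\mu H\qquad\text{on }Q_{1/2}\cap\{x\ge-3\mu\}.
\end{equation}

For $x\le-3\mu$ we have $v\ge(|x|-\mu)^2>h$. So $w>0$ and $V$ is caloric there. By \eqref{near}, on $Q_{1/2}\cap\{x\le-3\mu\}$ the function $V$ is within $\nu+C\mu H$ of a caloric function that is bounded by $H$ and vanishes at $x=-3\mu$. By odd reflection and Taylor's formula, this function equals $-2X(x+3\mu)+O(H(q+\mu)^3)$ on $Q_{2q}\cap\{x\le-3\mu\}$, with $|X|\le CH$. Together with \eqref{near} this yields
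\[
w-v=2Xx_-+O\big((q^3+\mu)H+\nu\big)\qquad\text{on }Q_{2q}.
\]
Also $v(x-X,s)-v(x,s)=2Xx_-+O(\mu H)$. Choose $q$ and then $\mu$ so small that $C(q^3+\mu)\le q^2$.
\end{proof}

\subsection{Descent through the scales}

Let $\ell_k=q^kc_0\sqrt N$, where $c_0$ is a small constant. Let $k_\circ$ be the last $k$ with $\ell_k\ge\la^{0.6}$. Put
\[
T=\ell_{k_\circ}^2\le C\la^{1.2},\qquad e_k=q^k\dd+\sqrt{\la\kappa(\ell_k)},\qquad \uD_n=\inf_{n-T\le s\le n}\Delta_s .
\]
Uniformly in $k\le k_\circ$ we have $e_k=o(\ell_k)$. Since $\kappa(\ell_i)\le\kappa(\ell_k)+C(k-i)$ for $i\le k$,
\begin{equation}\label{sum}
e_i+\dots+e_k\le C(\ell_i/\ell_k)\,e_k .
\end{equation}

\begin{proposition}\label{Pdesc}
On $\cG$, for each $n\in\cN$ there are numbers $X_0=0,X_1,\dots,X_{k_\circ}$ with $|X_{k+1}-X_k|\le Ce_k$ and the following properties. In the frame of $n$, with $x_k=\bar R_n+X_k$,
\begin{equation}\label{desc}
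|w(x,s)-\bar w(x-X_k,s)|\le Ce_k\ell_k\big(1+|x-x_k|/\ell_k\big)^2,\qquad x\in\R,\ s\in[n-\ell_k^2,n].
\end{equation}
Moreover $|\uD_n-X_{k_\circ}|\le C\la^{0.6}$.
\end{proposition}

\begin{proof}
Let $h_k$ be the supremum of $|w(x,s)-\bar w(x-X_k,s)|$ on $Q_{\ell_k}(x_k,n)$. We prove by induction that $h_k\le Ce_k\ell_k$ and $|X_k-X_{k-1}|\le Ce_{k-1}$. For $k=0$ the first bound follows from \eqref{frame}. Suppose that both hold up to $k$. Then $|x_k-x_i|\le\ell_i/2$ for $i\le k$.

We first deduce \eqref{desc} at level $k$. Given $x$, let $i\le k$ be the largest index with $|x-x_i|\le\ell_i$, and let $i=0$ if there is none. Then $\ell_i\le C(\ell_k+|x-x_k|)$. By the induction hypothesis, or by \eqref{frame} if $i=0$,
\[
|w(x,s)-\bar w(x-X_i,s)|\le Ce_i\ell_i .
\]
Between $x-X_i$ and $x-X_k$ we have $\bar\rho\le C\ell_i$. So changing $X_i$ into $X_k$ costs at most $C\ell_i|X_i-X_k|$. Now \eqref{sum} gives \eqref{desc}.

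Next, \eqref{mass} holds with $\ell=\ell_k$ and centre $x_k$. For $k=0$ this follows from \eqref{frame}. For $k\ge1$ it follows from \eqref{desc} at level $k-1$ and the bound $\bar w\le C(\bar R_s-x)_+^2$. Since $e_{k-1}=o(\ell_{k-1})$, the constant in \eqref{mass} does not depend on the constants of the induction. Lemma \ref{Lloc} therefore gives
\[
|w-Y|\le\nu_k:=C\ell_k\sqrt{\la\kappa(\ell_k)}\qquad\text{on }Q_{\ell_k}(x_k,n).
\]
This cylinder lies to the right of $L_s$, so $\cH Y=-\one_{\{w>0\}}$ on it.

Rescale the cylinder to $Q_1$, and divide $w$, $Y$ and $\bar w(\cdot-X_k,\cdot)$ by $\ell_k^2$. By \eqref{smooth}, the hypotheses of Lemma \ref{Lflat} hold if $c_0$ is small. We obtain $X_{k+1}$ with
\[
|X_{k+1}-X_k|\le C(h_k+\nu_k)/\ell_k=o(\ell_k),\qquad h_{k+1}\le q^2h_k+C\nu_k .
\]
Solving this recursion gives $h_{k+1}\le Ce_{k+1}\ell_{k+1}$ with a fixed constant, which completes the induction.

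Now let $k=k_\circ$ and $\ell=\ell_k$. For all $s\in[n-T,n]$ we have $w(x_k-\ell/2,s)\ge c\ell^2-h_k>0$, so $R_s>x_k-\ell$.

Suppose that $R_s>x_k+\ell$ for all such $s$. Let $x'=x_k+\ell/2$. On $Q_{\ell/4}(x',n)$ we then have $\cH Y=-1$ and $|Y|\le h_k+\nu_k=o(\ell^2)$. The caloric function $Y-\frac12((x-x')^2+n-s)$ is at most $-c\ell^2$ on the parabolic boundary, and it is $o(\ell^2)$ at $(x',n)$. This is impossible.

So $\inf_{n-T\le s\le n}R_s$ is within $\ell$ of $x_k$. The last assertion follows from \eqref{smooth} and \eqref{frame}.
\end{proof}

Summing the $e_k$ gives $|X_k|\le C(\dd+\la^2)$. By (G3), and because births are far away, $R_s$ can increase by at most $C\la^{1.4}$ in time $T+1$. Hence on $\cG$
\begin{equation}\label{crude}
|\Delta_s|\le C(\dd+\la^2),\qquad aN/2+1\le s\le2S-1 .
\end{equation}
If $\dd>\la^2$, this already gives the two estimates of Theorem \ref{T3}. \emph{From now on we assume $\dd\le\la^2$.}

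\subsection{The boundary as a martingale}

Let $\cN'=\Z\cap[3aN/4,3S/2]$, $\tau_-=\la^{20}$ and $\tau_+=N\la^{-20}$. For $n\in\cN'$, in the frame of $n$, consider the test function
\[
f_s(y)=G_{n-s}(y-\bar R_s),\qquad \tau_-\le n-s\le\tau_+ .
\]
The frame is known at time $n-\tau_+$. Let $Z^n_s$ be the martingale in \eqref{dynkin}, started from $0$ at time $n-\tau_+$. Its jumps are at most $\la^{-10}$. Write $Z^n=Z^n_{n-\tau_-}$ for its final value.

\begin{proposition}\label{Pmart}
Whp, for all $n\in\cN'$ and all $s\in[n-\tau_+,n-\tau_-]$,
\begin{gather}
|\uD_n-Z^n|\le C\dd,\label{lin}\\
\Big|\langle Z^n\rangle_s-\frac1\pi\log\frac{\tau_+}{n-s}\Big|\le C .\label{var}
\end{gather}
\end{proposition}

\begin{proof}
We work on $\cG$. Write $\tau=n-s=\ell^2$, and let $k$ be the largest index with $\ell_k\ge\ell$. We have $|X_k|+e_k\le C\la^2$. So \eqref{desc} and \eqref{crude} give, for $\tau_-\le\tau\le2\tau_+$,
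\begin{equation}\label{mid}
|w-\bar w|(x,s)\le C\la^2\ell\big(1+|x-\bar R_s|/\ell\big)^2,\qquad|R_s-\bar R_s|\le C\la^2 .
\end{equation}

\emph{Proof of \eqref{lin}.} Put
\[
I_s=\eta_s(f_s)-\int\bar\rho f_s=\int(w-\bar w)f_s' .
\]
By \eqref{smooth}, $\bar w(x-X_k,s)-\bar w(x,s)=X_k\bar\rho+O(\la^4)$ and $\int\bar\rho f_s'=1+O(\ell/\sqrt N)$. Hence \eqref{desc} gives $I_s=X_k+O(e_k)$.

When $\tau=\tau_+$ we have $k\le C\log\la$. When $\tau=\tau_-$ we have $k_\circ-k\le C\log\la$. On both of these ranges of scales, $\kappa\le C\log\la$. Since $\sqrt\la(\log\la)^{3/2}\le C\dd$, it follows that
\[
|I_{n-\tau_+}|\le C\dd,\qquad|I_{n-\tau_-}-\uD_n|\le C\dd .
\]

By \eqref{fbp}, $\int\bar\rho f_s$ obeys \eqref{dynkin} with $\partial_x^2,\bar R,\bar L$ in place of $\Delta_N,R,L$, and without the martingale. Also $\partial_sf+\frac12f''=-\dot{\bar R}_sf'$. Up to the lattice error, $I_s$ therefore has drift
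\[
-\dot{\bar R}_s\int(w-\bar w)f_s''-\big(f_s(R_s)-f_s(\bar R_s)\big)+f_s(L_s)-f_s(\bar L_s).
\]
The last two terms are $O(e^{-c\la^{20}})$. Since $f_s'(\bar R_s)=0$, \eqref{mid} bounds the first two by
\[
C\la^2N^{-1/2}\tau^{-1/2}+C\la^4\tau^{-3/2}.
\]
The integral over $[\tau_-,\tau_+]$ is $o(1)$, and \eqref{lin} follows.

\emph{Proof of \eqref{var}.} Expanding the square in \eqref{bracket} gives
\[
\frac{d\langle Z^n\rangle_s}{ds}=\eta_s\big((f_s')^2\big)+f_s(R_s)^2-\Pi_s+O(\tau^{-2}),\qquad\Pi_s=\sum_y\eta_s(y)\eta_s(y^+)(\nabla_Nf_s(y))^2 .
\]
By \eqref{smooth} and \eqref{mid}, up to relative errors $O(\la^{-8})$, the first two terms equal
\[
\int_0^\infty2x\,G_\tau'(x)^2\,dx=\frac1{2\pi\tau}\qquad\text{and}\qquad G_\tau(0)^2=\frac1{2\pi\tau}.
\]
It remains to show that $\int\Pi_s\,ds\le C$ for all $n$, whp.

Fix $n$ and $s$, and let $V=[\bar R_s-\la\ell,\bar R_s+\la\ell]$. Bonds outside $V$ contribute $O(e^{-c\la^2})$ to $\Pi_s$. By \eqref{mid}, at time $s-1$ each unit interval within distance $\la\ell$ of $V$ contains at most $C\la^4\ell$ particles. Condition on a configuration at time $s-1$ with this property, and run pure stirring for one unit of time.

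The transition probabilities over this time are at most $CN^{-1/2}e^{-|y-y'|}$. So each site of $V$ is occupied with probability at most $p=C\la^4\ell/\sqrt N$. The number of bonds in $V$, multiplied by $p^2$, is at most
\[
C\la^9\ell^3/\sqrt N\le C\ell^2/\la .
\]
Apply \eqref{lig} to the even and the odd bonds separately. Outside an event of probability $e^{-\la^2}$, at most $C'\ell^2/\la$ bonds of $V$ are doubly occupied.

On $\cG$, no particle born after time $s-1$ reaches $V$ by time $s$, so pure stirring dominates $\eta_s$ on $V$. Since $|\nabla_Nf_s|\le C\ell^{-2}$, we get
\[
P\big(\cG\cap\{\Pi_s>C/(\la\tau)\}\big)\le e^{-\la^2}.
\]
Also $\Pi_s\le C\sqrt N$ always. By Fubini's theorem, the sum over $n$ of $\int(\Pi_s-C/(\la\tau))_+\,ds$ has expectation $o(1)$ on $\cG$. Since $\int_{\tau_-}^{\tau_+}d\tau/(\la\tau)\le1$, this proves \eqref{var}.
\end{proof}

\section{Extreme fluctuations of the boundary}\label{s6}

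We first arrange that \eqref{var} holds surely. Consider the first time at which one of the brackets deviates by $C+1$. After that time, let each $Z^n_s$ evolve by $dZ^n_s=(\pi(n-s))^{-1/2}dB_s$, where $B$ is an independent Brownian motion added to the filtration. Whp this changes nothing. We keep the notation, and we add \eqref{lin} to the definition of $\cG$.

The jumps are at most $\la^{-10}$. So for fixed $\theta$, the exponential martingale of $\theta Z^n$ has compensator $\frac12\theta^2\langle Z^n\rangle+o(1)$. Hence, uniformly for $\tau_-\le\tau'<\tau\le\tau_+$,
\begin{equation}\label{lap}
E\big[e^{\theta(Z^n_{n-\tau'}-Z^n_{n-\tau})}\mid\cF_{n-\tau}\big]=\exp\Big(\frac{\theta^2}{2\pi}\log\frac\tau{\tau'}+O(1)\Big).
\end{equation}

\subsection{Large values of the martingales}

\begin{lemma}\label{Lthick}
Let $\mathcal I\subset\cN'$ be an interval of at least $cN^{1+\alpha}$ integers. Let $\delta>0$ and $v\ne0$, with $\beta:=\pi v^2/2<1+\alpha$. Whp the set
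\[
\{n\in\mathcal I: Z^n/(v\la)\ge1-\delta\}
\]
is not empty. If $\beta<1$, whp it has at least $N^{1+\alpha-\beta}$ elements.
\end{lemma}

\begin{proof}
By symmetry of \eqref{lap} we may take $v>0$. Fix a large integer $J$ and put $T_i=N^{1-i/J}$. For $1\le i\le J-2$, call $Z^n_{n-T_{i+1}}-Z^n_{n-T_i}$ the $i$-th increment of $Z^n$. By \eqref{lap} and a union bound, whp the two remaining end pieces of $Z^n$ are at most $C\la/\sqrt J$ in absolute value, for all $n$. So for large $J$ it suffices to count the $n$ for which the event
\[
A_n=\{\text{all $J-2$ increments of $Z^n$ are at least }v\la/J\}
\]
occurs.

By \eqref{lap} and the G\"artner--Ellis theorem \cite{DZ}, each increment is at least $v\la/J$ with conditional probability $N^{-\beta/J+o(1)}$, given the past. The estimate is uniform, since the theorem applies along any sequence of conditional laws.

Take a block of $\lfloor T_1\rfloor$ consecutive integers, and condition on the past up to $T_1$ time units before it begins. Let $\Sigma$ be the number of $n$ in the block for which $A_n$ occurs. Then
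\[
E\Sigma=T_1N^{-\beta(J-2)/J+o(1)}.
\]
If $T_{i+1}\le n'-n<T_i$, then the last $J-2-i$ increments of $Z^{n'}$ occur after time $n$. Hence
\[
P(A_n\cap A_{n'})\le P(A_n)\,N^{-\beta(J-2-i)/J+o(1)}.
\]
There are at most $T_1T_i$ such pairs. For $0\le n'-n<T_{J-1}$ we use the bound $P(A_n)$. Summing,
\[
E\Sigma^2\le(E\Sigma)^2N^{\zeta+o(1)},\qquad\zeta=\max_{1\le i\le J-1}\frac{\beta i-i+1}J .
\]
By the Paley--Zygmund inequality, $\Sigma\ge\frac12E\Sigma$ with conditional probability at least $N^{-\zeta-o(1)}$.

The interval $\mathcal I$ contains $cN^{\alpha+1/J}$ blocks spaced $3T_1$ apart, which can be examined one after another. If $\beta<1$ then $\zeta=\beta/J$. If $\beta\ge1$ then $\zeta\le\beta-1+1/J$. In both cases $\alpha+1/J-\zeta>0$. Comparison with a binomial variable shows that whp at least $N^{\alpha+1/J-\zeta-o(1)}$ blocks succeed. When $\beta<1$, together they contain at least $N^{1+\alpha-\beta+\beta/J-o(1)}$ of the required $n$.
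\end{proof}

\subsection{Runaway particles}

\begin{lemma}\label{Lrun}
There is $C$ such that for every $\delta>0$, uniformly in $n\in\cN'$ and $x\in\R$,
\[
P\Big(\cG\cap\Big\{\sup_{n\le s\le n+1}\Delta_s\ge Z^n+C\dd+2\delta\la+x\Big\}\,\Big|\,\cF_{n-\tau_-}\Big)\le N^{o(1)}e^{-\sqrt2x}+e^{-\la^{1.05}} .
\]
\end{lemma}

\begin{proof}
We may assume $x>0$. Work in the frame of $n$. Put $z=\bar R_n+Z^n+C'\dd$, and let $\sigma$ be the first time after $n-T$ at which $R_s\le z$. If $C'$ is large, \eqref{lin} shows that $\sigma\le n$ on $\cG$. For $C$ larger still, the event in the lemma implies that $R_s\ge z+2\delta\la+x$ at some $s\in[\sigma,\sigma+T+1]$.

Let $\mathcal P$ be the set of particles in $[z-\la^2,z]$ at time $\sigma$. On $\cG$ we have $|\mathcal P|\le\la^5$, by \eqref{desc} at level $k_\circ$. By (G3), no other particle can pass $z$ before time $\sigma+T+1$. Condition on $\cF_\sigma$ with $|\mathcal P|\le\la^5$, and follow the stirring paths of $\mathcal P$, ignoring deaths.

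We first show that few of these paths reach the level $z+\delta\la$. By (G3), such a path is beyond $z+\delta\la/2$ at one of the $C\la^{0.5}$ times $\sigma+i\la^{0.7}$. At each of these times, the expected number of paths beyond $z+\delta\la/2$ is at most $\la^5e^{-c\delta^2\la^{0.8}}$. By \eqref{lig}, their number exceeds $\la^{0.3}$ with probability at most $e^{-c'\la^{1.1}}$. So, outside an event of probability $e^{-\la^{1.05}}$, at most $k=\lceil C\la^{0.8}\rceil$ paths reach the level.

Suppose that a particle is alive at or beyond $z+2\delta\la+x$. Consider the time since its last passage through the level. Each ring of the death clock during that time killed a particle to its right, and so beyond the level. There were therefore at most $k$ rings.

By (G3) we can round the ends of this time interval inwards. We find integers $0\le i<i'\le T+1$ such that, on $[\sigma+i,\sigma+i']$, the path advances by at least $x$ and the death clock rings at most $k$ times. For a given path and given $i,i'$, these two events are independent. With $d=i'-i$, their probabilities are at most
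\[
e^{-\sqrt2x+d+o(1)}\qquad\text{and}\qquad e^{-d}(k+1)(T+1)^k=e^{-d}N^{o(1)}.
\]
The first is the exponential Chebyshev bound with parameter $\sqrt2$. Multiplying, and summing over the $N^{o(1)}$ choices of path, $i$ and $i'$, proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Take $\mathcal I=\Z\cap[aN+T,S-\la^2]$ in Lemma \ref{Lthick}.

\emph{The infimum.} By \eqref{lap}, $P(Z^n\le-v\la)\le CN^{-\pi v^2/2}$ for $v>0$. A union bound and Lemma \ref{Lthick} show that the minimum of $Z^n/\la$, over $\cN'$ or over $\mathcal I$, converges in probability to $-\sqrt{2(1+\alpha)/\pi}$. By \eqref{lin}, the infimum of $\Delta_s$ on $[aN,S]$ lies between $\min_{\cN'}Z^n-C\dd$ and $\min_{\mathcal I}Z^n+C\dd$.

\emph{The supremum, upper bound.} By \eqref{lap}, $Ee^{\sqrt2Z^n}\le CN^{1/\pi}$. Apply Lemma \ref{Lrun} with $x=v\la-Z^n$, which is $\cF_{n-\tau_-}$-measurable, and sum over $n$:
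\[
P\Big(\cG\cap\Big\{\sup_{aN\le s\le S}\Delta_s\ge(v+2\delta)\la+C\dd\Big\}\Big)\le N^{1+\alpha+1/\pi-\sqrt2v+o(1)}+o(1).
\]
This tends to zero if $v>(1+\alpha+1/\pi)/\sqrt2$.

\emph{The supremum, lower bound.} Apply Lemma \ref{Lthick} with $v=\sqrt2/\pi$, so that $\beta=1/\pi$. By \eqref{lin}, whp at least $N^{1+\alpha-1/\pi}$ times $n\in\mathcal I$ satisfy
\begin{equation}\label{high}
\Delta_n\ge(\sqrt2/\pi-\delta)\la-C\dd .
\end{equation}
Select successive times in $\mathcal I$ that satisfy \eqref{high}, each time taking the first one at least $\la^2$ after the previous one. These are stopping times, and whp there are at least $N^{1+\alpha-1/\pi-o(1)}$ of them.

Fix $0<v'<(1+\alpha-1/\pi)/\sqrt2$ and put $d=v'\la/\sqrt2$. Call a selected time a success if, during the next $d$ time units, the death clock is silent and the stirring path of the rightmost particle advances by at least $v'\la$. By the moderate deviation estimate for simple random walk, the conditional probability of success is
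\[
\exp\Big(-d-(1+o(1))\frac{(v'\la)^2}{2d}\Big)=N^{-\sqrt2v'+o(1)}.
\]
So whp there is a success. On $\cG$, the median and $\bar R$ move by $O(\sqrt\la)$ in time $d$. Hence
\[
\sup_{aN\le s\le S}\Delta_s\ge(\sqrt2/\pi+v'-\delta)\la-C\dd .
\]
This matches the upper bound, because
\[
\frac{\sqrt2}\pi+\frac{1+\alpha-1/\pi}{\sqrt2}=\frac{1+\alpha+1/\pi}{\sqrt2}.
\]

To return to macroscopic units, multiply by $\sqrt\vep$ and note that $\sqrt\vep\,\dd=d_\vep+o(\sigma_\vep)$. The statement for $L$ follows from the symmetry $\eta(y)\mapsto1-\eta(1-y)$. If $\alpha=0$, then whp the median stays within $Cd_\vep+o(\sigma_\vep)$ of the origin in macroscopic units, so $\tilde\eta$ may be replaced by $\eta$. \qed

\section{Conclusions}\label{s7}

The limit constructed in \cite{DFP} is the classical solution of \eqref{fbp}. The density converges to it at the rate $\sqrt\vep$. Seen from the median this is uniform in time, and it includes the invariant measure. The boundaries converge uniformly at the slower rate $\sqrt\vep\log(1/\vep)$, with the explicit constants of Theorem \ref{T3}.

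We have found only the leading order of the extreme deviations. We have not proved tightness, or a limit law, after subtracting it. The runaway mechanism suggests a randomly shifted Gumbel law for the supremum. A proof would need a description of the process on the scale where only finitely many particles are near the boundary, and our descent stops at $\la^{0.6}$ times that scale. Nor have we proved a central limit theorem for the density field.

\end{document}
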